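# A short proof of the equivariant spectral flow bifurcation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izydorek, Janczewska, Starostka and Waterstraat proved that a family of functionals invariant under a nice compact Lie group has a bifurcation of critical points if its Hessians have non-zero equivariant spectral flow. Their proof, like the earlier proofs without symmetry, puts the whole path of Hessians into a normal form and then makes a Galerkin approximation. We show that neither step is needed. We reduce the functionals directly to the spectral subspaces that occur in the definition of the spectral flow, and compare Conley indices. Beyond elementary spectral theory, we use only the implicit function theorem and the finite-dimensional Conley index.

## 1. Introduction

### The theorem

Let $G$ be a compact Lie group acting continuously and orthogonally on a real Hilbert space $H$.

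A *germ* on $H$ is a $G$-invariant $C^2$ function $\varphi$, defined near $0$, with $\nabla\varphi(0)=0$. Functions that agree near $0$ are identified. The *Hessian* $\nabla^2\varphi(0)$ is a bounded selfadjoint operator commuting with $G$. The germ is *isolated* if $0$ is an isolated critical point.

A *family* $(\varphi_s)_{s\in J}$, with $J$ an interval, consists of germs defined on a common neighbourhood of $0$ such that $\varphi_s(u)$, $\nabla\varphi_s(u)$ and $\nabla^2\varphi_s(u)$ are norm-continuous in $(s,u)$. This is the usual notion of a continuous family of $C^2$ functionals [PW, IJSW]. A parameter $s_0$ is a *bifurcation point* if every neighbourhood of $(s_0,0)$ contains a point $(s,u)$ with $u\neq0$ and $\nabla\varphi_s(u)=0$.

Throughout, $(f_\lambda)_{\lambda\in[0,1]}$ is a family on $H$ whose Hessians $L_\lambda$ are Fredholm. Write $E(L_\lambda,\Delta)$ for the spectral subspace of $L_\lambda$ belonging to an interval $\Delta$. There are a partition $0=\lambda_0<\dots<\lambda_n=1$ and numbers $a_i>0$ such that, for $\lambda\in[\lambda_{i-1},\lambda_i]$, the orthogonal projection onto $E(L_\lambda,[-a_i,a_i])$ has finite rank and is norm-continuous in $\lambda$. The *equivariant spectral flow* is defined in [IJW], following Phillips [Ph], as the element

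$$
\operatorname{sf}_G(L)=\sum_{i=1}^n\Big(\big[E(L_{\lambda_i},[0,a_i])\big]-\big[E(L_{\lambda_{i-1}},[0,a_i])\big]\Big)\tag{1}
$$

of the real representation ring $RO(G)$.

For a finite-dimensional orthogonal representation $V$, let $S^V=D(V)/S(V)$ be its one-point compactification. Thus $S^V\wedge S^W=S^{V\oplus W}$, and $S^0$ is the unit for the smash product. The group $G$ is *nice* [SW] if $V\cong W$ whenever $S^V$ and $S^W$ are $G$-homotopy equivalent.

**Theorem A** ([IJSW, Theorem 3.1]). *If $G$ is nice, $L_0$ and $L_1$ are invertible, and $\operatorname{sf}_G(L)\ne0$, then $(f_\lambda)$ has a bifurcation point.*

### Earlier proofs

Smoller and Wasserman [SW] proved the case of finite Morse indices. Fitzpatrick, Pejsachowicz and Recht [FPR] proved the case of trivial $G$, and Pejsachowicz and Waterstraat [PW] extended that case to families that are only continuous in $\lambda$. The recent fixed-space criterion of Garrisi, Portaluri and Wu [GPW] takes the theorem of [PW] as an input.

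The only proof of Theorem A known to me is that of [IJSW]. It follows the scheme of [FPR, PW] and has four parts.

1. Make the Hessians strongly indefinite and construct a *cogredient parametrix*: a path of equivariant isomorphisms $M_\lambda$ such that $M_\lambda^*L_\lambda M_\lambda$ is a compact perturbation of a fixed involution. This is done by proving that a certain map between spaces of operators is a fibre bundle. Then show that the spectral flow is unchanged.
2. Exhaust $H$ by finite-dimensional invariant subspaces. Use compactness estimates and the homotopy invariance of $\operatorname{sf}_G$ to show that large Galerkin truncations have the same spectral flow.
3. Make a Lyapunov–Schmidt reduction to a large Galerkin space. Use further estimates to compare the reduced Hessians with the truncated ones.
4. Apply the finite-dimensional equivariant Conley index.

### What is new

We prove Theorem A without parts 1 and 2 and without the estimates of part 3. The proof uses no property of the spectral flow except formula (1), not even its independence of the choices made. It does not distinguish between finite and infinite Morse indices, and it does not need $H$ to be separable. For trivial $G$ it removes the same steps from the proofs in [FPR, PW].

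Those steps serve to produce one finite-dimensional subspace that works for every $\lambda$. We use the subspaces $E(L_\lambda,[-a_i,a_i])$ instead, and let them jump at the partition points. An explicit homotopy, formula (4), shows that a jump only suspends the Conley index. The suspensions add up to (1).

The argument proves more than Theorem A. If there is no bifurcation, let $c_\lambda$ be the equivariant Conley index of the Lyapunov–Schmidt reduction of $f_\lambda$ to $\ker L_\lambda$. Both notions are recalled in Section 2.

**Theorem B.** *Let $G$ be any compact Lie group, and suppose that $(f_\lambda)$ has no bifurcation point. Then there are finite-dimensional orthogonal representations $A$ and $B$ such that*

$$
\operatorname{sf}_G(L)=[A]-[B]\qquad\text{and}\qquad c_0\wedge S^A= c_1\wedge S^B
$$

*as pointed $G$-homotopy types. The operators $L_0$ and $L_1$ need not be invertible.*

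For invertible endpoints this is implicit in the proof in [IJSW]. I do not know a reference for the general case.

### Sources of the ingredients

Reduction to the kernel at a single isolated degenerate parameter is classical [CL, Ki]. Lemma 2 is a version of the Gromoll–Meyer shifting theorem [GM]; see [Da] for the Conley index and [PRS] for an equivariant splitting homotopy. The orthogonal operator in Lemma 3 is the standard one for a pair of nearby projections [Ka]. Compensating a change of cut-off by a suspension is familiar from infinite-dimensional Conley theory [GIP, Ma]. None of these results is assumed below.

## 2. The two standard tools

### The Conley index

Let $\varphi$ be an isolated germ on a finite-dimensional representation, and let $D$ be a closed ball about $0$ containing no other critical point. A solution of $\dot x=-\nabla\varphi(x)$ that stays in $D$ for all time tends to $0$ in both time directions, because its limit sets consist of critical points. It is therefore constant, since $\varphi$ strictly decreases along non-constant solutions. So $D$ is an isolating neighbourhood of $\{0\}$. A radial cut-off of the vector field outside $D$ makes the flow global.

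Let $h(\varphi)$ be the equivariant Conley index of $\{0\}$. This is the pointed $G$-homotopy type of $N_1/N_0$, where $(N_1,N_0)$ is a $G$-invariant index pair. We quote the basic facts of the theory [Co, Fl, Ba], which are also the ones quoted in [IJSW]:

- Invariant index pairs exist, and the homotopy type does not depend on the pair.
- The index is constant along a continuous path of equivariant flows with a common invariant isolating neighbourhood.

Clearly $h$ is unchanged by equivariant linear isometries and by adding constants to $\varphi$. It has three further standard properties.

**(C1)** *In a finite-dimensional family without bifurcation points, $h(\varphi_s)$ is independent of $s$.*

Indeed, locally in $s$, one ball $D$ is an isolating neighbourhood for all the flows.

**(C2)** *If $\varphi$ and $\psi$ are isolated germs on $V$ and $W$, then the germ $\varphi(x)+\psi(y)$ on $V\oplus W$ has index $h(\varphi)\wedge h(\psi)$.*

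Indeed, index pairs $(N_1,N_0)$ and $(N_1',N_0')$ for the factors give the index pair $(N_1\times N_1',\,N_1\times N_0'\cup N_0\times N_1')$ for the product flow.

**(C3)** *If the Hessian $L$ of $\varphi$ is invertible, with negative and positive spectral subspaces $V^-$ and $V^+$, then $h(\varphi)=S^{V^-}$.*

Indeed, along the linear homotopy from $\varphi$ to $\frac12\langle Lx,x\rangle$ the gradient is uniformly $Lx+o(\|x\|)$, so (C1) applies. The linear flow has the index pair $(D(V^-)\times D(V^+),\,S(V^-)\times D(V^+))$.

### Lyapunov–Schmidt reduction

Let $\varphi$ be a germ on $H$ with Hessian $L$. Call a finite-dimensional $G$-invariant subspace $X$ *admissible* for $\varphi$ if $LX\subset X$ and $L:X^\perp\to X^\perp$ is invertible. If $L$ is Fredholm, then $\ker L$ is admissible. So is every finite-dimensional $E(L,[-a,a])$ with $a>0$.

**Lemma 1.** *Let $X$ be admissible for $\varphi$.*

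*(a) Near $0$, the set $\{u:\nabla\varphi(u)\in X\}$ is the graph of an equivariant $C^1$ map $\eta$ from a ball in $X$ to $X^\perp$, with $\eta(0)=0$. The reduction $\varphi^X(x):=\varphi(x+\eta(x))$ is a germ on $X$ with Hessian $L|_X$, and*

$$
\nabla\varphi^X(x)=\nabla\varphi(x+\eta(x)).\tag{2}
$$

*In particular, $\varphi^X$ is isolated if $\varphi$ is.*

*(b) Let $X$ be admissible for all members of a family $(\varphi_s)$ without bifurcation points. Then, locally in $s$, the reductions $\varphi_s^X$ form a family without bifurcation points.*

*Proof.* We treat both parts together, regarding a single germ as a constant family. Let $Q$ be the orthogonal projection onto $X^\perp$, and put

$$
\Phi(s,x,y)=Q\nabla\varphi_s(x+y),\qquad x\in X,\ y\in X^\perp .
$$

At $(s,0,0)$ we have $\Phi=0$. By admissibility, $D_x\Phi=0$ there and $D_y\Phi$ is invertible.

Apply the implicit function theorem with $s$ as a continuous parameter. For $s$ near a given value and $x$ in a fixed ball about $0$, the equation $\Phi=0$ has exactly one solution $y=\eta_s(x)$ in a fixed ball about $0$. Both $\eta_s(x)$ and $D\eta_s(x)=-(D_y\Phi)^{-1}D_x\Phi$ are continuous in $(s,x)$. By uniqueness, $\eta_s$ is equivariant and $\eta_s(0)=0$. Hence also $D\eta_s(0)=0$.

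The vector $\nabla\varphi_s(x+\eta_s(x))$ lies in $X$, while $D\eta_s(x)$ takes values in $X^\perp$. So the chain rule gives (2). Differentiating (2) gives

$$
\nabla^2\varphi_s^X(x)=\nabla^2\varphi_s(x+\eta_s(x))\,\big(\mathrm{id}_X+D\eta_s(x)\big).
$$

This is continuous in $(s,x)$ and equals $\nabla^2\varphi_s(0)|_X$ at $x=0$.

Finally, by (2), a non-zero critical point $x$ of $\varphi_s^X$ gives the non-zero critical point $x+\eta_s(x)$ of $\varphi_s$. Since $\eta$ is continuous, a bifurcation point of $(\varphi_s^X)$ would be one of $(\varphi_s)$. ∎

## 3. Changing the subspace

The next lemma describes how $h(\varphi^X)$ depends on $X$.

**Lemma 2.** *Let $\varphi$ be an isolated germ with Fredholm Hessian $L$, and let $K=\ker L$. Let $X\supset K$ be admissible, and let $X^-$ be the negative spectral subspace of $L|_X$. Then*

$$
h(\varphi^X)=h(\varphi^K)\wedge S^{X^-}.
$$

*Proof.* Put $\psi=\varphi^X$ and write $X=K\oplus Y$ orthogonally. The Hessian of $\psi$ is $L|_X$, so $K$ is admissible for $\psi$. Let $\eta$ and $\zeta$ be the maps given by Lemma 1 for $(\varphi,X)$ and $(\psi,K)$, respectively.

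For small $k\in K$, put $x=k+\zeta(k)$ and $u=x+\eta(x)$. Then $u$ is small, $u-k\in K^\perp$, and $\nabla\varphi(u)=\nabla\psi(x)\in K$. By Lemma 1(a) for $(\varphi,K)$, these properties imply $\varphi^K(k)=\varphi(u)$. Since $\varphi(u)=\psi(x)=\psi^K(k)$, we get

$$
\psi^K=\varphi^K.\tag{3}
$$

Choose $\varepsilon>0$ so that, for $k\in K$ and $y\in Y$ of norm less than $\varepsilon$, both $\psi(k+y)$ and $\psi^K(k)$ are defined and

$$
\nabla\psi(k+y)\in K\ \Longrightarrow\ y=\zeta(k),\qquad\qquad \nabla\psi^K(k)=0\ \Longrightarrow\ k=0 .
$$

On this neighbourhood of $0$ in $X$, consider the family

$$
\psi_t(k+y)=\psi(tk+y)-\psi^K(tk)+\psi^K(k),\qquad 0\le t\le1 .\tag{4}
$$

Let $k+y$ be a critical point of $\psi_t$. The vanishing of the $Y$-component of the gradient says that $\nabla\psi(tk+y)\in K$. Hence $y=\zeta(tk)$, and (2) gives $\nabla\psi(tk+y)=\nabla\psi^K(tk)$. The vanishing of the $K$-component now reads

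$$
0=t\,\nabla\psi(tk+y)-t\,\nabla\psi^K(tk)+\nabla\psi^K(k)=\nabla\psi^K(k).
$$

So $k=0$ and $y=\zeta(0)=0$. Thus the family (4) has no bifurcation point.

Its ends are $\psi_1=\psi$ and $\psi_0(k+y)=\psi^K(k)+\psi(y)-\psi(0)$. The germ $\psi|_Y$ has the invertible Hessian $L|_Y$, whose negative spectral subspace is $X^-$. By (C1)–(C3),

$$
h(\psi)=h(\psi_0)=h(\psi^K)\wedge S^{X^-}.
$$

Together with (3), this proves the lemma. ∎

Moving the subspace continuously does not change the index.

**Lemma 3.** *Let $(\varphi_s)_{s\in J}$ be a family without bifurcation points. Let $X_s$ be admissible for $\varphi_s$, and suppose that the orthogonal projection $P_s$ onto $X_s$ is norm-continuous in $s$. Then $h(\varphi_s^{X_s})$ and the isomorphism class of the representation $X_s$ are independent of $s$.*

*Proof.* It suffices to prove this for $s$ near a given $r\in J$. The equivariant operator

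$$
T_s=P_sP_r+(1-P_s)(1-P_r)
$$

equals the identity at $s=r$, so it is invertible for $s$ near $r$. It satisfies $T_sP_r=P_sT_s$. This identity and its adjoint show that $T_s^*T_s$ commutes with $P_r$. Therefore $U_s=T_s(T_s^*T_s)^{-1/2}$ is a norm-continuous path of equivariant orthogonal operators with $U_sX_r=X_s$. In particular, $X_s\cong X_r$.

The family $(\varphi_s\circ U_s)$ has no bifurcation point, and the fixed subspace $X_r$ is admissible for all its members. Since $U_s$ is orthogonal,

$$
(\varphi_s\circ U_s)^{X_r}=\varphi_s^{X_s}\circ U_s|_{X_r}.
$$

The index of the right side is $h(\varphi_s^{X_s})$. The index of the left side is constant near $r$, by Lemma 1(b) and (C1). ∎

## 4. Proof of the theorems

*Proof of Theorem B.* There is no bifurcation point, so every $f_\lambda$ is isolated and $c_\lambda=h(f_\lambda^{\ker L_\lambda})$ is defined. With the partition and the numbers $a_i$ from (1), put

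$$
A_i=E(L_{\lambda_{i-1}},[-a_i,0)),\qquad B_i=E(L_{\lambda_i},[-a_i,0)).
$$

Fix $i$, and let $X_\lambda=E(L_\lambda,[-a_i,a_i])$ for $\lambda\in[\lambda_{i-1},\lambda_i]$. By Lemma 3, $h(f_\lambda^{X_\lambda})$ has the same value at both ends of this interval. Evaluating it at each end by Lemma 2 gives

$$
c_{\lambda_{i-1}}\wedge S^{A_i}=c_{\lambda_i}\wedge S^{B_i}.\tag{5}
$$

Lemma 3 also gives $X_{\lambda_{i-1}}\cong X_{\lambda_i}$, that is,

$$
A_i\oplus E(L_{\lambda_{i-1}},[0,a_i])\;\cong\;B_i\oplus E(L_{\lambda_i},[0,a_i]).
$$

So the $i$-th term of (1) equals $[A_i]-[B_i]$. With $A=A_1\oplus\dots\oplus A_n$ and $B=B_1\oplus\dots\oplus B_n$, we obtain $\operatorname{sf}_G(L)=[A]-[B]$.

Finally, apply (5) for $i=1,\dots,n$ in turn, permuting smash factors as needed:

$$
\begin{aligned}
c_0\wedge S^A&=c_{\lambda_0}\wedge S^{A_1}\wedge S^{A_2}\wedge\dots\wedge S^{A_n}\\
&=c_{\lambda_1}\wedge S^{B_1}\wedge S^{A_2}\wedge\dots\wedge S^{A_n}\\
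&\;\;\vdots\\
&=c_{\lambda_n}\wedge S^{B_1}\wedge S^{B_2}\wedge\dots\wedge S^{B_n}=c_1\wedge S^B .
\end{aligned}
$$

This proves Theorem B. ∎

*Proof of Theorem A.* Suppose that there is no bifurcation point. Since $\ker L_0=\ker L_1=\{0\}$, both $c_0$ and $c_1$ are indices of germs on the zero space, so $c_0=c_1=S^0$. By Theorem B, $S^A$ and $S^B$ are $G$-homotopy equivalent. As $G$ is nice, $A\cong B$. Hence $\operatorname{sf}_G(L)=[A]-[B]=0$, a contradiction. ∎

## References

[Ba] T. Bartsch, *Topological Methods for Variational Problems with Symmetries*, Lecture Notes in Math. 1560, Springer, 1993.

[CL] S.-N. Chow, R. Lauterbach, A bifurcation theorem for critical points of variational problems, *Nonlinear Anal.* 12 (1988), 51–61.

[Co] C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS Regional Conf. Ser. in Math. 38, AMS, 1978.

[Da] E. N. Dancer, Degenerate critical points, homotopy indices and Morse inequalities, *J. Reine Angew. Math.* 350 (1984), 1–22.

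[Fl] A. Floer, A refinement of the Conley index and an application to the stability of hyperbolic invariant sets, *Ergodic Theory Dynam. Systems* 7 (1987), 93–103.

[FPR] P. M. Fitzpatrick, J. Pejsachowicz, L. Recht, Spectral flow and bifurcation of critical points of strongly-indefinite functionals, Part I, *J. Funct. Anal.* 162 (1999), 52–95.

[GIP] K. Gęba, M. Izydorek, A. Pruszko, The Conley index in Hilbert spaces and its applications, *Studia Math.* 134 (1999), 217–233.

[GM] D. Gromoll, W. Meyer, On differentiable functions with isolated critical points, *Topology* 8 (1969), 361–369.

[GPW] D. Garrisi, A. Portaluri, L. Wu, Fixed-space indices and symmetry breaking in variational problems, arXiv:2611.19490.

[IJSW] M. Izydorek, J. Janczewska, M. Starostka, N. Waterstraat, The equivariant spectral flow and bifurcation for functionals with symmetries, Part I, arXiv:2306.01170.

[IJW] M. Izydorek, J. Janczewska, N. Waterstraat, The equivariant spectral flow and bifurcation of periodic solutions of Hamiltonian systems, *Nonlinear Anal.* 211 (2021); arXiv:2104.01586.

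[Ka] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966, Chapter I.

[Ki] H. Kielhöfer, A bifurcation theorem for potential operators, *J. Funct. Anal.* 77 (1988), 1–8.

[Ma] C. Manolescu, Seiberg–Witten–Floer stable homotopy type of three-manifolds with $b_1=0$, *Geom. Topol.* 7 (2003), 889–932.

[Ph] J. Phillips, Self-adjoint Fredholm operators and spectral flow, *Canad. Math. Bull.* 39 (1996), 460–467.

[PRS] E. Pérez-Chavela, S. Rybicki, D. Strzelecki, Symmetric Liapunov center theorem for minimal orbit, *J. Differential Equations* 265 (2018); arXiv:1711.03773.

[PW] J. Pejsachowicz, N. Waterstraat, Bifurcation of critical points for continuous families of $C^2$ functionals of Fredholm type, *J. Fixed Point Theory Appl.* 13 (2013), 537–560; arXiv:1307.1043.

[SW] J. Smoller, A. G. Wasserman, Bifurcation and symmetry-breaking, *Invent. Math.* 100 (1990), 63–95.
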